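\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\usepackage{geometry}
\usepackage[utf8]{inputenc}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
{\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
}
\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}

\title{On series of translates of positive functions:\\ a short construction of a universal set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a discrete set $\Lambda\subset[0,+\infty)$ and a function $f\ge0$, let $D(f,\Lambda)$ be the set of those $x$ for which $\sum_{\lambda\in\Lambda}f(x+\lambda)$ diverges. Buczolich, Maga and V\'ertesy found a single $\Lambda$, with gaps decreasing to zero, such that every open $G\subset\R$ is contained in some $D(f,\Lambda)$ and differs from it by a null set. Here $f$ can be the characteristic function of a closed set, or a continuous function tending to zero.

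We give a short proof of this theorem. The set $\Lambda$ and both functions are defined by explicit formulas, the two functions are treated together, and the only tool is one application of the Borel--Cantelli lemma.

The proof also shows that the exceptional null set can be chosen independently of $G$, and that the same $\Lambda$ works for all measurable sets.
\end{abstract}

\section{Introduction}\label{secintro}

The purpose of this note is to give a simpler proof of the main theorem of Z.~Buczolich, B.~Maga and G.~V\'ertesy \cite{BMV}.

The subject goes back to a problem of H.~von Weizs\"acker \cite{W} and J.~A.~Haight \cite{H}:

\smallskip
{\it If $f\ge 0$ is measurable on $(0,+\infty)$, must the set where $\sum_{n=1}^\infty f(nx)$ converges be either null or of full measure?}
\smallskip

Buczolich and Mauldin \cite{BM1} showed that the answer is no. A logarithmic change of variable turns the dilations into translations by the numbers $\log n$. This led Buczolich, Kahane and Mauldin \cite{BKM} to consider an arbitrary infinite set $\Lambda\subset[0,+\infty)$ with no finite accumulation point. For a measurable $f:\R\to[0,+\infty)$ one writes
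\[
D(f,\Lambda)=\Big\{x\in\R:\sum_{\lambda\in\Lambda}f(x+\lambda)=\infty\Big\},\qquad
C(f,\Lambda)=\R\setminus D(f,\Lambda).
\]

\begin{definition}
If one of $C(f,\Lambda)$ and $D(f,\Lambda)$ is a null set for each such $f$, then $\Lambda$ is said to be of type 1. All other sets are of type 2.
\end{definition}

\begin{definition}\label{defgap}
We call $\Lambda=\{\lambda_0<\lambda_1<\dots\}$ a decreasing gap asymptotically dense set if the sequence $\lambda_n-\lambda_{n-1}$ is non-increasing and has limit zero.
\end{definition}

Equal consecutive gaps are allowed, as they are in the construction of \cite{BMV}; for strictly decreasing gaps see Remark \ref{remstrict}. By $C_0^+(\R)$ we mean the class of continuous functions $g\ge0$ on $\R$ with $\lim_{x\to+\infty}g(x)=0$.

The possible shapes of the two sets were studied in \cite{BKM} and \cite{BM2}. Question 2 of \cite{BKM} asks the following.

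\begin{question}
For which pairs of open sets $G_1$, $G_2$ do there exist $\Lambda$ and $f$ with $G_1\subset C(f,\Lambda)$ and $G_2\subset D(f,\Lambda)$?
\end{question}

By Theorem 2.1 of \cite{BMV}, if a null subset of $G_1$ is ignored then every disjoint pair is possible, and one decreasing gap asymptotically dense $\Lambda$ serves for all pairs. That theorem is restated in \cite{BHMV} and in the survey \cite{B}. We know of no proof other than the original one.

In Section \ref{secuniv} we prove it again, as Theorem \ref{thmain}. The basic mechanism comes from \cite{BMV}. A thin periodic set is matched with an arithmetic progression in $\Lambda$ whose difference is slightly off the period, like the two scales of a vernier. Translates along this progression sweep out a whole period, while translates by multiples of the period stay thin and are handled by the Borel--Cantelli lemma. The use of weights $1/k$ to obtain a function tending to zero is also from \cite{BMV}. Thin periodic sets are used in a related way, with Kronecker's theorem, in \cite[Section 3]{BHMV}.

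What is new is the choice of lengths. In \cite{BMV} each stage of an induction is devoted to one dyadic interval; the progression is about as long as that interval, and the piece of the periodic set is very short. We make the progression very short, and cut the periodic set to the shape of $G$. One stage then deals with a whole compact part of $G$, so no intervals have to be enumerated and $\Lambda$ can be written down directly. All unwanted hits of a stage come from a single periodic set, so there are no error terms to estimate. Finally, each point of $G$ is hit at every late stage, so the continuous function needs no separate approximation argument.

In Section \ref{secmeas} we show that the same $\Lambda$ is universal for measurable sets. That section is not needed for Theorem \ref{thmain}.

\section{A universal set with decreasing gaps}\label{secuniv}

Lebesgue measure is denoted by $\mu$, and $\N=\{1,2,\dots\}$. We write $x+A=\{x+a:a\in A\}$ and $A+B=\{a+b:a\in A,\ b\in B\}$, and we agree that $\dist(x,\emptyset)=\infty$.

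\begin{theorem}\label{thmain}
There exist a decreasing gap asymptotically dense set $\Lambda$ and a set $E\subset\R$ with $\mu(E)=0$ having the following property. For every open $G\subset\R$ there are a closed set $U_G\subset\R$ and a function $g_G\in C_0^+(\R)$ such that, with $f_G=\chi_{U_G}$,
\begin{equation}\label{eqmain}
G\subset D(g_G,\Lambda)\subset D(f_G,\Lambda)\subset G\cup E.
\end{equation}
\end{theorem}

\begin{remark}
Thus the series of $f_G$ and of $g_G$ both diverge at every point of $G$ and converge at almost every point of $\R\setminus G$. This is the full statement of \cite[Theorem 2.1]{BMV}. In addition, $E$ does not depend on $G$.
\end{remark}

\begin{proof}
We begin with $\Lambda$. For $k\in\N$ let $\delta_k=2^{-k}+4^{-k}$ and
\[
W_k=\big\{2^k+i(4^{-k}+8^{-k}):i=0,1,\dots,2^k\big\},\qquad
L_k=4^{-k}\Z\cap[2^k+\delta_k,\,2^{k+1}],
\]
and put
\[
\Lambda=\bigcup_{k=1}^\infty (W_k\cup L_k).
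\]
The progression $W_k$ runs from $2^k$ to $2^k+\delta_k$, and $L_k$ runs from there to $2^{k+1}$. So the gaps of $\Lambda$ take in turn the values
\[
4^{-1}+8^{-1}>4^{-1}>4^{-2}+8^{-2}>4^{-2}>\dots,
\]
and $\Lambda$ is a decreasing gap asymptotically dense set.

Next let
\[
P_k=\{y\in\R:\dist(y,4^{-k}\Z)\le 8^{-k}\},\qquad
E=\{x\in\R: x\in P_k\text{ for infinitely many }k\}.
\]
Since $\mu(P_k\cap[m,m+1])=2^{1-k}$ for all $m\in\Z$, the Borel--Cantelli lemma gives $\mu(E)=0$.

Given an open set $G$, consider the compact sets
\begin{equation}\label{eqF}
F_k=\{y\in[-k,k]:\dist(y,\R\setminus G)\ge 1/k\},
\end{equation}
and define
\begin{equation}\label{eqU}
U_k=P_k\cap(2^k+F_k),\qquad
g_k(y)=\min\big\{1/k,\ 8^k\dist(y,\R\setminus U_k)\big\}.
\end{equation}
Put $U_G=\bigcup_k U_k$ and $g_G=\sup_k g_k$. The set $U_G$ is closed, because the $U_k$ are compact and $U_k\subset[2^k-k,+\infty)$. Each $g_k$ is continuous and satisfies $0\le g_k\le\frac1k\chi_{U_k}$. Hence $g_G$ is the uniform limit of the compactly supported continuous functions $\max\{g_1,\dots,g_k\}$, and so $g_G\in C_0^+(\R)$. Also $g_G\le f_G$, which is enough for the middle inclusion of \eqref{eqmain}.

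The other two inclusions come from the next lemma. It holds with any compact set $F_k\subset[-k,k]$ in \eqref{eqU}.

\begin{lemma}\label{lemkey}
Let $k\ge5$ and $x\in[-k,k]$.
\begin{itemize}
\item[(a)] If $[x-1/k,x+1/k]\subset F_k$, then $g_k(x+w)=1/k$ for some $w\in W_k$.
\item[(b)] If $\dist(x,F_k)\ge1/k$ and $x\notin P_k$, then $(x+\Lambda)\cap U_k=\emptyset$.
\end{itemize}
\end{lemma}

\begin{proof}
For $k\ge5$ we have $\delta_k+8^{-k}<1/k$ and $2k<2^{k-1}-1$.

(a) Modulo $4^{-k}=2^k\cdot8^{-k}$ the points of $W_k$ are $i8^{-k}$, $i=0,\dots,2^k$. Therefore $W_k+4^{-k}\Z=8^{-k}\Z$, and we can choose $w\in W_k$ with
\[
\dist(x+w,4^{-k}\Z)\le 8^{-k}/2.
\]
The interval of radius $8^{-k}/2$ about $x+w$ then lies in $P_k$. It also lies in $2^k+F_k$, since $|w-2^k|\le\delta_k$. So it lies in $U_k$, and $8^k\dist(x+w,\R\setminus U_k)\ge1/2\ge1/k$.

(b) Suppose that $x+\lambda\in U_k$ with $\lambda\in\Lambda$. Then $x+(\lambda-2^k)\in F_k$, and hence
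\[
1/k\le|\lambda-2^k|\le 2k.
\]
The lower bound shows that $\lambda\notin W_k$. The upper bound gives $2^{k-1}+1<\lambda<2^{k+1}$. It follows that $\lambda\in L_{k-1}\cup L_k\subset4^{-k}\Z$. As $P_k$ has period $4^{-k}$ and contains $x+\lambda$, it contains $x$, a contradiction.
\end{proof}

If $x\in G$, then by \eqref{eqF} part (a) applies for all $k$ from some $k_0$ on. The sets $W_k$ are disjoint, so
\[
\sum_{\lambda\in\Lambda}g_G(x+\lambda)\ge\sum_{k\ge k_0}\frac1k=\infty.
\]

If $x\notin G\cup E$, then $\dist(x,F_k)\ge1/k$ for all $k$, and $x\notin P_k$ for all large $k$. By part (b), $x+\Lambda$ meets only finitely many of the bounded sets $U_k$. Thus only finitely many points of $x+\Lambda$ belong to $U_G$, that is, $x\notin D(f_G,\Lambda)$. This proves \eqref{eqmain}.
\end{proof}

\begin{remark}\label{remstrict}
The gaps can be made strictly decreasing. Replace $\lambda_n$ by $\lambda_n'=\lambda_n-8^{-n-1}$ for $n\ge0$, which adds $7\cdot8^{-n-1}$ to the gap $\lambda_n-\lambda_{n-1}$. Keep $U_G$ and $g_G$ as they are, and let $k\ge 5$. If $\lambda_n>2^{k-1}+1$, then $n\ge\#W_{k-1}>k$, so this point moves by less than $8^{-k}/4$.

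In (a), the interval of radius $8^{-k}/4$ about $x+w'$ still lies in $U_k$, so $g_k(x+w')=1/k$. In (b), if $x+\lambda'\in U_k$, then $1/k\le|\lambda'-2^k|\le2k$. As before this excludes $\lambda\in W_k$ and, since $2k+1<2^{k-1}-1$, it forces $\lambda\in L_{k-1}\cup L_k$. Hence $\dist(x,4^{-k}\Z)\le2\cdot8^{-k}$. So \eqref{eqmain} remains true if $E$ is replaced by the null set of those $x$ which satisfy the last inequality for infinitely many $k$.
\end{remark}

\section{Measurable sets as divergence sets}\label{secmeas}

Other choices of the sets $F_k$ give divergence sets which need not be open.

\begin{theorem}\label{thmeas}
Let $\Lambda$ and $E$ be the sets constructed in the proof of Theorem \ref{thmain}. For every $G_\delta$ set $H\subset\R$ there are a closed set $U\subset\R$ and a function $g\in C_0^+(\R)$ such that
\[
H\subset D(g,\Lambda)\subset D(\chi_U,\Lambda)\subset H\cup E.
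\]
\end{theorem}

\begin{remark}
Every measurable set $A$ lies in a $G_\delta$ set $H$ with $\mu(H\setminus A)=0$. So the two series can be made to diverge everywhere on $A$ and to converge almost everywhere outside $A$.
\end{remark}

\begin{proof}
We may assume that $H\ne\emptyset$. Write $H=\bigcap_m G_m$ with open sets $G_1\supset G_2\supset\cdots$. For a closed interval $J$, let $cJ$ be the concentric closed interval of length $c\mu(J)$. We use Whitney decompositions of the sets $G_m$, a standard way of treating $G_\delta$ sets in divergence problems (compare \cite{K}).

Among the closed dyadic intervals $J$ with $\mu(J)\le1$ and $3J\subset G_m$, let $\mathcal J_m$ consist of the maximal ones. They cover $G_m$. Moreover, any $x$ belongs to $3J$ for only finitely many $J\in\mathcal J_m$. Indeed, for $x\notin G_m$ there is no such $J$. Otherwise $(x-r,x+r)\subset G_m$ for some $r\in(0,1)$. If $x\in3J$ and $\mu(J)<r/6$, then the dyadic parent $J'$ of $J$ satisfies $3J'\subset G_m$, so $J$ is not maximal. Only finitely many dyadic intervals satisfy $x\in3J$ and $r/6\le\mu(J)\le1$.

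List the members of all the families $\mathcal J_m$ as $J_1,J_2,\dots$, each interval appearing once for each family containing it. A point of $H$ lies in $J_i$ for infinitely many $i$. A point outside $H$ belongs to only finitely many $G_m$, and hence lies in $3J_i$ for only finitely many $i$.

Choose integers $k_i\ge5$ with
\[
k_{i+1}\ge2k_i,\qquad 2J_i\subset[-k_i,k_i],\qquad \mu(J_i)\ge2/k_i.
\]
Let $F_k=2J_i$ for $k_i\le k<2k_i$, and let $F_k=\emptyset$ for the remaining $k$. Define $U_k$ and $g_k$ by \eqref{eqU}, and put $U=\bigcup_kU_k$ and $g=\sup_kg_k$. As before, $U$ is closed, $g\in C_0^+(\R)$ and $g\le\chi_U$.

If $x\in J_i$, then Lemma \ref{lemkey}(a) applies for $k_i\le k<2k_i$. The corresponding sets $W_k$ contribute at least $k_i\cdot\frac1{2k_i}=\frac12$ to $\sum_{\lambda\in\Lambda}g(x+\lambda)$. Hence $H\subset D(g,\Lambda)$.

If $x\notin3J_i$, then $\dist(x,F_k)\ge\mu(J_i)/2\ge1/k$ for $k_i\le k<2k_i$. So for $x\notin H\cup E$ Lemma \ref{lemkey}(b) applies for all large $k$, and $x\notin D(\chi_U,\Lambda)$.
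\end{proof}

\end{document}
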